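\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\ze}{\zeta}
\newcommand{\hph}{\hat\varphi}
\newcommand{\hps}{\hat\psi}
\newcommand{\hch}{\hat\chi}
\newcommand{\hR}{\hat{\mathscr R}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{The convolution of resurgent functions,\\ one disc at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Om$ be a non-empty closed discrete subset of~$\C$. A theorem of Sauzin
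says that the $\Om$-continuable germs form a convolution algebra exactly when
$\Om+\Om\subset\Om$. We give a short proof by Weierstrass's chain of discs.
Each branch of a convolution product is represented, on the whole disc which
reaches to the nearest point of~$\Om$, by a single integral whose contour is
an explicit affine function of the variable. No differential equation is
solved, and the same argument applies whether or not $0\in\Om$.
\end{abstract}


\section{Introduction}

In \'Ecalle's resurgence theory \cite{Eca81}, a divergent series is studied
through the analytic continuation of its Borel transform. Products of series
become convolutions, so nonlinear applications depend on knowing how far a
convolution product can be continued. The simplest framework is that of
\emph{$\Om$-continuable germs}, all of whose branches are regular outside a
prescribed closed discrete set~$\Om$. Sauzin \cite{Sau13} proved that
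convolution preserves this class if and only if $\Om$ is stable under addition.

The difficulty is that the contour of integration has to avoid the
singularities of both factors, and those of one factor move with the variable.
After the work of \'Ecalle, of Candelpergher, Nosmas and Pham \cite{CNP93},
and of Ou \cite{Ou10} on the case $\Om=\om\mathbb Z$, Sauzin obtained suitable
contours from the flow of a non-autonomous vector field, and then checked that
the germs attached to neighbouring contours agree. This approach was extended
to endlessly continuable germs and to iterated convolutions in \cite{DO14},
\cite{Sau15}, \cite{KS20}. Riemann surfaces carrying convolution products were
constructed by van der Hoeven \cite[\S4.8]{vdH07} and recently by Nikolaev
\cite{Nik26}, who recovers the criterion $\Om+\Om\subset\Om$ within a theory of
holomorphic groupoids.

The purpose of this article is to prove Sauzin's theorem, in full, from the
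first principles of analytic continuation. When the endpoint of a
contour~$\al$ moves from $\ze$ to $\ze+h$, we replace $\al$ with
\[
\al+h\la,
\]
where $\la$ is a real function, given by a one-line formula, which \emph{does
not depend on~$h$}. The resulting integral is visibly holomorphic in~$h$, and
it makes sense for all $|h|<\dist(\ze,\Om)$. Finitely many such steps lead
along any path.

Sections~\ref{secgerms} and~\ref{secconv} recall the definitions.
Section~\ref{secmain} states the theorem and proves that its condition is
necessary. Sufficiency follows from two lemmas, one in Section~\ref{secan} and
one in Section~\ref{secgeo}. Remark~\ref{remcompare} says what the argument
owes to earlier proofs and what it dispenses with.


\section{The $\Om$-continuable germs}\label{secgerms}

Throughout, $\Om$ is a non-empty closed discrete subset of~$\C$ and
\[
d(\ze):=\dist(\ze,\Om),
\]
a $1$-Lipschitz function. We write $D(\ze,r)$ for the open disc with
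centre~$\ze$ and radius~$r$, and set $\D_R:=D(0,R)$,
$\D_R^*:=\D_R\setminus\{0\}$. Paths are Lipschitz maps $[0,1]\to\C$.

\begin{Def}[\cite{Sau13}]\label{defcont}
A germ $\hph\in\C\{\ze\}$ is $\Om$-continuable if, for some $R>0$ with
$\D_R^*\cap\Om=\emptyset$, it converges in~$\D_R$ and can be continued
analytically along every path of $\C\setminus\Om$ which starts in~$\D_R^*$.
These germs form the space~$\hR_\Om$.
\end{Def}

Any smaller $R$ then works as well.

We identify a germ with the sum of its Taylor series on its disc of
convergence. An analytic continuation along a path~$\al$ is thus a family of
functions $(f_s)_{s\in[0,1]}$, on discs $\Delta_s$ centred at~$\al(s)$, such
that for every~$s_0$
\begin{equation}\label{eqlocal}
f_s=f_{s_0}\ \text{ on }\Delta_s\cap\Delta_{s_0}
\qquad\text{for all $s$ close enough to $s_0$.}
\end{equation}
It is determined by~$f_0$. We shall use three elementary facts.
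\begin{enumerate}[(a)]
\item The radii of the $\Delta_s$ have a positive lower bound, by compactness.
\item If $\tilde\al$ is a path with $\tilde\al(s)\in\Delta_s$ for all~$s$, the
germs of the $f_s$ at the points $\tilde\al(s)$ form an analytic continuation
along~$\tilde\al$. Indeed $\tilde\al(s)\in\Delta_s\cap\Delta_{s_0}$ for $s$
close to~$s_0$, so \eqref{eqlocal} applies.
\item A germ at $\xi\notin\Om$ which can be continued along all the polygonal
paths of $\C\setminus\Om$ issuing from~$\xi$ converges in $D(\xi,d(\xi))$, by
the monodromy theorem.
\end{enumerate}

\begin{rem}
Paths are piecewise $C^1$ in \cite{Sau13}. This yields the same
space~$\hR_\Om$, by~(c), since any continuous path of $\C\setminus\Om$ is
covered by a finite chain of discs $D(\xi,d(\xi))$.
\end{rem}


\section{The convolution near the origin}\label{secconv}

If $\hph$ and $\hps$ are holomorphic in~$\D_R$, so is their convolution product
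\begin{equation}\label{eqconv}
\hph*\hps(\ze):=\int_0^\ze\hph(\xi)\,\hps(\ze-\xi)\,\dd\xi
=\int_0^1\hph(s\ze)\,\hps\big((1-s)\ze\big)\,\ze\,\dd s .
\end{equation}
In the last integral, an increment $h$ of the variable is shared between the
two factors: one receives $sh$ and the other $(1-s)h$. We shall leave $\D_R$ by
changing these proportions, so that a factor which is close to a singularity
receives only a small share.


\section{Main result}\label{secmain}

\begin{thm}[Sauzin \cite{Sau13}]\label{thmmain}
For a non-empty closed discrete set $\Om\subset\C$,
\[
\hR_\Om*\hR_\Om\subset\hR_\Om
\quad\Longleftrightarrow\quad
\Om+\Om\subset\Om .
\]
\end{thm}

\begin{proof}[Proof of necessity]
Like \cite{Sau13}, we use the example of two simple poles from \cite{CNP93}.
Suppose that $\om_1,\om_2\in\Om$ and $\om:=\om_1+\om_2\notin\Om$. Then
$\om_1,\om_2\neq0$, and the germs $\hph_j(\ze):=1/(\ze-\om_j)$ belong
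to~$\hR_\Om$. Partial fractions give, near~$0$,
\[
(\ze-\om)\,(\hph_1*\hph_2)(\ze)=L(\ze):=
\int_0^\ze\Big(\frac1{\xi-\om_1}+\frac1{\xi-\om_2}\Big)\,\dd\xi .
\]
If $\hph_1*\hph_2$ were $\Om$-continuable, the continuation of~$L$ along any
path of $\C\setminus\Om$ leading from a point near~$0$ to~$\om$ would vanish
at~$\om$. As $\C\setminus\Om$ is connected, there is such a path which meets a
small circle centred at~$\om_1$. Inserting one turn around this circle changes
the final value of~$L$ by $2\pi\I$, or by $4\pi\I$ if $\om_1=\om_2$. This is a
contradiction.
\end{proof}


\section{Proof of the main result: Analytic part}\label{secan}

Fix $\hph,\hps\in\hR_\Om$, and an $R$ as in Definition~\ref{defcont} which
suits both.

\begin{Def}
A \emph{contour} ending at~$\ze$ is a path $\al$ from $0$ to~$\ze$ such that,
with $\be:=\ze-\al$,
\[
\al(s)\notin\Om\ \text{ for } s>0,\qquad \be(s)\notin\Om\ \text{ for } s<1 .
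\]
A \emph{weight} is a Lipschitz function $\la\colon[0,1]\to[0,1]$ with
$\la(0)=0$ and $\la(1)=1$.
\end{Def}

Given a contour, let $(\hph_s)$ be the continuation of $\hph_0=\hph$
along~$\al$, and $(\hps_s)$ the continuation of $\hps_1=\hps$ along~$\be$ run
backwards. They exist by Definition~\ref{defcont}: to have the path start
in~$\D_R^*$, drop a short initial arc if $0\in\Om$, and prefix a short segment
otherwise. By~(c),
\begin{equation}\label{eqradii}
\begin{aligned}
&\hph_s\text{ converges in } D\big(\al(s),d(\al(s))\big)\text{ for } s>0,\\
&\hps_s\text{ converges in } D\big(\be(s),d(\be(s))\big)\text{ for } s<1.
\end{aligned}
\end{equation}
For a weight~$\la$, we set
\begin{equation}\label{eqchi}
\hch_{\al,\la}(\ze+h):=\int_0^1
\hph_s(\al+h\la)\;\hps_s\big(\be+h(1-\la)\big)\;(\al'+h\la')\,\dd s,
\end{equation}
where $\al,\be,\la$ and the derivatives are evaluated at~$s$.

This is a holomorphic function on any disc $|h|<r$ on which the arguments of
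$\hph_s$ and~$\hps_s$ stay in their discs of convergence for all~$s$. Indeed,
by~\eqref{eqlocal}, the index~$s$ can be frozen locally, so the first two
factors are continuous in $(s,h)$ and holomorphic in~$h$, while $\al'$ and
$\la'$ are bounded. By~(a), some $r>0$ suits all weights at once.

\begin{lemma}\label{lemcauchy}
The germ of $\hch_{\al,\la}$ at~$\ze$ does not depend on the weight~$\la$.
We denote it by~$\hch_\al$.
\end{lemma}

\begin{proof}
This is Cauchy's theorem for a linear homotopy. Given two weights $\la,\mu$ and
a small~$h$, put
\[
\xi(s,t):=\al(s)+h\big((1-t)\la(s)+t\mu(s)\big),\qquad
K(s,t):=\hph_s(\xi)\,\hps_s(\ze+h-\xi)
\]
on $[0,1]^2$. By~\eqref{eqlocal}, $K$ is locally a holomorphic function
of~$\xi$ alone. Hence $K$ is Lipschitz, and the chain rule gives
$\partial_t(K\,\partial_s\xi)=\partial_s(K\,\partial_t\xi)$ almost everywhere.
Integrate over the square. The left-hand side gives
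$\hch_{\al,\mu}(\ze+h)-\hch_{\al,\la}(\ze+h)$. The right-hand side gives~$0$,
because $\partial_t\xi=h(\mu-\la)$ vanishes at $s=0$ and at $s=1$.
\end{proof}


\section{Proof of the main result: Geometric part}\label{secgeo}

\subsection{The key lemma}

\begin{lemma}\label{lemkey}
Assume $\Om+\Om\subset\Om$, and let $\al$ be a contour ending at~$\ze$. Then
$\hch_\al$ extends holomorphically to $D(\ze,d(\ze))$. At each point of this
disc, the germ of the extension is $\hch_{\tilde\al}$ for some
contour~$\tilde\al$ ending at that point.
\end{lemma}

\begin{proof}
Let $r:=d(\ze)>0$. For all $\om_1,\om_2\in\Om$ we have $\om_1+\om_2\in\Om$,
hence $r\le|\ze-\om_1-\om_2|\le|\al(s)-\om_1|+|\be(s)-\om_2|$. Therefore
\begin{equation}\label{eqsub}
r\le d(\al(s))+d(\be(s)).
\end{equation}
Define
\begin{equation}\label{eqweight}
\la(s):=\max\Big\{\,1-\frac{d(\be(s))}{r},\
\min\Big\{s,\frac{d(\al(s))}{r}\Big\}\Big\}.
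\end{equation}
This function is Lipschitz with values in $[0,1]$. It is a weight, since
$d(\be(0))=d(\al(1))=r$. By~\eqref{eqsub}, neither entry of the maximum exceeds
$d(\al(s))/r$; and $\la(s)$ is at least the first entry. Thus
\[
r\la(s)\le d(\al(s)),\qquad r\big(1-\la(s)\big)\le d(\be(s)).
\]

For $|h|<r$, put $\tilde\al:=\al+h\la$ and
$\tilde\be:=\be+h(1-\la)=\ze+h-\tilde\al$. Then
$\tilde\al(0)=\tilde\be(1)=0$ and
\[
|\tilde\al(s)-\al(s)|<d(\al(s))\ \text{ for } s>0,\qquad
|\tilde\be(s)-\be(s)|<d(\be(s))\ \text{ for } s<1 .
\]
So $\tilde\al$ is a contour ending at $\ze+h$ and, by~\eqref{eqradii}, the
points $\tilde\al(s)$ and $\tilde\be(s)$ lie in the discs of convergence of
$\hph_s$ and~$\hps_s$ for all~$s$. Hence $\hch_{\al,\la}$ is holomorphic in
$D(\ze,r)$, and it extends $\hch_\al$ by Lemma~\ref{lemcauchy}.

By~(b), the continuations of $\hph$ and $\hps$ along $\tilde\al$ and
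$\tilde\be$ are given by the same functions $\hph_s$ and~$\hps_s$. Since
$\tilde\al+k\la=\al+(h+k)\la$, the integrals which define
$\hch_{\tilde\al,\la}(\ze+h+k)$ and $\hch_{\al,\la}(\ze+h+k)$ are identical for
small~$k$. The germ of $\hch_{\al,\la}$ at $\ze+h$ is
therefore~$\hch_{\tilde\al}$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{thmmain}}

Assume $\Om+\Om\subset\Om$, and let $\ga$ be a path of $\C\setminus\Om$ with
$\ga(0)\in\D_R^*$. The segment $\al_0(s):=s\ga(0)$ is a contour. For this
contour and the weight $\la(s)=s$, formula~\eqref{eqchi} reduces
to~\eqref{eqconv}, so $\hch_{\al_0}$ is the germ of $\hph*\hps$ at~$\ga(0)$.

As $d\circ\ga$ has a positive minimum, there is a subdivision
$0=t_0<\dots<t_n=1$ with
\[
\ga\big([t_j,t_{j+1}]\big)\subset D\big(\ga(t_j),d(\ga(t_j))\big),
\qquad 0\le j<n .
\]
Given a contour $\al_j$ ending at $\ga(t_j)$, Lemma~\ref{lemkey} continues
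$\hch_{\al_j}$ along $\ga_{|[t_j,t_{j+1}]}$, and the result is
$\hch_{\al_{j+1}}$ for a contour $\al_{j+1}$ ending at $\ga(t_{j+1})$. After
$n$ steps, $\hph*\hps$ has been continued along~$\ga$. Hence
$\hph*\hps\in\hR_\Om$. \qed

\begin{rem}
The proof applies equally to $\hph\in\hR_A$ and $\hps\in\hR_B$ with different
sets $A$ and~$B$. Let $\Sigma:=A\cup B\cup\overline{A+B}$. Replace $\Om$ by~$A$
in all that concerns~$\al$, by~$B$ in all that concerns~$\be$, and take
$r:=\dist(\ze,\Sigma)$ for $\ze\notin\Sigma$. Then \eqref{eqsub} holds because
$A+B\subset\Sigma$, and \eqref{eqweight} is a weight because
$A\cup B\subset\Sigma$. So $\hph*\hps$ continues along every path of
$\C\setminus\Sigma$ starting in~$\D_R^*$; compare \cite[Theorem~21.8]{Sau14}
and \cite[\S4.2]{Nik26}.
\end{rem}

\begin{rem}\label{remcompare}
Integrating over a path along which both factors can be continued goes back to
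\'Ecalle \cite{Eca81}. Sharing the motion of the endpoint between the factors,
according to their proximity to~$\Om$, is the idea behind the vector field
\[
\frac{\eta(\xi)}{\eta(\xi)+\eta(\ga(t)-\xi)}\,\ga'(t),
\qquad \eta\ge0,\quad \eta^{-1}(0)=\Om,
\]
of \cite{Sau13}, itself inspired by \cite{CNP93}. Lipschitz deformations are
used in \cite{Sau15}, and a transport governed by distances to the boundary in
\cite[Lemma~5.2]{Nik26}. As we recall it, \cite[\S4.8]{vdH07} also estimates
the radius at the end of a contour by sums of radii of the two factors. We have
not been able to check this against the text, and we claim no priority for that
principle.

The simplification offered here has two sources. First, the shares are kept
fixed on an entire disc. The one formula~\eqref{eqchi} then supplies both the
holomorphic extension and the next contour. It replaces the cut-off functions,
the flow and the symmetric homotopies of \cite[\S6]{Sau13}, as well as the
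matching of a continuous family of germs in \cite[\S5]{Sau13}. Second, the
share depends on the parameter~$s$, and not only on the point~$\al(s)$. A flow
of the plane which fixes~$0$ cannot carry the endpoint of a contour
through~$0$, and for this reason the case $0\notin\Om$ takes three further
lemmas and a separate induction in \cite[\S6.3]{Sau13}. Here it is covered by
the entry~$s$ in~\eqref{eqweight}.
\end{rem}


\end{document}
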